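\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rx}{\R^{\times}}

\title{A short proof of the equivariant\\ Guillemin trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The equivariant Guillemin trace formula of Hochs and Saratchandran computes a distributional trace of a flow that commutes with a proper, cocompact group action. We derive it from one substitution in a flow box, which shows at the same time that the relevant Schwartz kernel can be restricted to the diagonal and what the restriction is. The original statement also asserts that a certain integral over a conjugacy class always converges. We give an example where it diverges, and prove the formula in all cases where the trace exists. These include all closed conjugacy classes.
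\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The equivariant Guillemin trace formula}

Let $\varphi$ be a flow without stationary points on a compact manifold $M$, and suppose that its closed orbits are nondegenerate. Average the pullback operators $\varphi_t^*$ against a test function on $\Rx := \R\setminus\{0\}$. The Schwartz kernel of the resulting operator is singular, but it can still be integrated over the diagonal. Guillemin \cite{Guillemin77} showed that this \emph{flat trace}, as a distribution on $\Rx$, is
\[
\Tr^{\flat}(\varphi^*) = \sum_{\gamma(l)=\gamma(0)} \frac{T^{\#}_{\gamma}}{|\det(1-P_{\gamma})|}\,\delta_l.
\]
Here $\gamma$ runs over the closed orbits and $l$ over their nonzero periods, $T_{\gamma}^{\#}$ is the primitive period, and $P_{\gamma}$ is the linearised Poincar\'e map.

Hochs and Saratchandran extended this to flows that commute with a proper, cocompact action by a group $G$; see Theorem 2.28 in \cite{HS25a}. Their formula depends on an element $g \in G$, with centraliser $Z$. It counts flow curves with $\gamma(l) = hgh^{-1}\gamma(0)$, and involves an integral over $hZ \in G/Z$. It underlies their construction of an equivariant Ruelle $\zeta$-function \cite{HS25b}.

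\subsection*{A short proof}

Our aim is to give a short, self-contained proof of the equivariant formula. The usual proofs of formulas of this type start from a kernel on $\Rx \times M \times M$, with time as one of the variables. Guillemin and Sternberg \cite{Guillemin77, GS77}, following Atiyah and Bott \cite{AB67}, treat it with a calculus of pullbacks and pushforwards of $\delta$-sections; see also \cite{Connes99}. Dyatlov and Zworski, in Appendix B of \cite{DZ16}, estimate its wave front set, push this forward, and then do a separate computation in coordinates. The argument in \cite{HS25a} is modelled on the latter one.

We integrate over time first. In coordinates $(r,y)$ in which the flow is translation in $r$, this is just a substitution, and it leaves a kernel of the form
\begin{equation}\label{eq intro kernel}
(\text{smooth matrix}) \cdot \delta(y'-p(y)),
\end{equation}
where $p$ is a return map. Nondegeneracy says that $y \mapsto y-p(y)$ is a local diffeomorphism. So \eqref{eq intro kernel} can be restricted to the diagonal, and the restriction is a smooth multiple of $\delta(y)/|\det(1-T_0p)|$. We also regard the sum over flow curves as one globally defined measure. The identity to be proved is then local, and nothing has to be glued along the curves.

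This one computation takes the place of the following steps in \cite{HS25a}: the analysis of conormal bundles (Lemmas 3.5--3.9), the discreteness and convergence statements for flow curves (Lemmas 2.25 and 2.26(a)), the local formula and its globalisation (Lemmas 4.1 and 4.2), and the reduction to the trivial line bundle (Lemma 4.5). It requires no pushforwards of wave front sets, no Riemannian metric and no discreteness assumption on the length spectrum.

The ingredients are classical, and the simplification lies in their order. The normal form \eqref{eq normal form} of the flow is the one in Lemma B.1 in \cite{DZ16} and Lemma 4.1 in \cite{HS25a}. Obtaining the determinant from a change of variables in a $\delta$-distribution goes back to \cite{AB67}. We use the definitions of \cite{HS25a}, but none of its results.

\subsection*{Convergence}

One assertion in Theorem 2.28 in \cite{HS25a} needs a correction. Convergence of the integral over $G/Z$ is part of the conclusion of that theorem, but it does not follow from the hypotheses: in Example \ref{ex diverge}, both sides of the formula are infinite. Theorem \ref{thm main} therefore contains a convergence condition. This condition is necessary as well as sufficient, so we recover the original statement in every case where it is true. We show that the condition holds whenever the sum over flow curves, integrated over $G/Z$, converges absolutely. It holds automatically if the conjugacy class of $g$ is closed, a hypothesis that also occurs in related work of Hochs and Pirie \cite{HP25}.

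\section{Preliminaries and results}

\subsection{The flat $g$-trace}

Throughout, $M$ is a second countable smooth manifold of dimension $n$, and $G$ is a unimodular, locally compact group that acts properly on $M$ by diffeomorphisms, with compact quotient. Properness implies that $G$ is $\sigma$-compact. We fix a Haar measure $dx$ on $G$, a $G$-invariant smooth positive density $dm$ on $M$, and any function $\chi \in C^{\infty}_c(M)$ such that $\int_G \chi(xm)\, dx = 1$ for all $m \in M$. We also fix $g \in G$ with unimodular centraliser $Z$, and a nonzero $G$-invariant measure $d(hZ)$ on $G/Z$.

Let $E \to M$ be a $G$-equivariant vector bundle. The action on sections is $(x\cdot s)(m) = x\,s(x^{-1}m)$. Schwartz kernels, and pairings of functions with test functions, are taken with respect to $dm$. If $\kappa$ is the kernel of an operator $T$, then $x \cdot \kappa$ denotes the kernel of $x \circ T$.

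We identify the diagonal $\Delta \subset M \times M$ with $M$, and write $\cN^*(\Delta)$ for its conormal bundle. A kernel $\kappa$ whose wave front set $\WF(\kappa)$ does not meet $\cN^*(\Delta)$ restricts to a generalised section $\kappa|_{\Delta}$ of $\End(E)$, by Theorem 8.2.4 in \cite{Hormander1}. Its fibre-wise trace $\tr(\kappa|_{\Delta})$ is a distribution on $M$.

\begin{definition}[Definition 2.3 in \cite{HS25a}]\label{def trace}
A continuous, $G$-equivariant linear operator $T\colon \Gamma_c^{\infty}(E) \to \Gamma^{\infty}(E)$ with kernel $\kappa$ is \emph{flat $g$-trace class} if
\begin{enumerate}
\item[(a)] $\WF(hgh^{-1}\cdot \kappa) \cap \cN^*(\Delta) = \emptyset$ for all $h \in G$; and
\item[(b)] the integral
\begin{equation}\label{eq def trace}
\int_{G/Z} \bigl\langle \tr\bigl((hgh^{-1}\cdot \kappa)|_{\Delta}\bigr), f \bigr\rangle\, d(hZ)
\end{equation}
is absolutely convergent for every $f \in C^{\infty}_c(M)$, and is a distribution as a function of $f$.
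\end{enumerate}
The \emph{flat $g$-trace} $\Tr_g^{\flat}(T)$ is then the value of \eqref{eq def trace} at $f = \chi$.
\end{definition}

\subsection{Equivariant flows}

Let $u$ be a complete, nowhere vanishing, smooth vector field on $M$ whose flow $\varphi$ commutes with $G$. Let $\Phi$ be a $G$-equivariant, fibre-wise linear lift of $\varphi$ to $E$, and let $A$ be an endomorphism of $E$ commuting with $G$ and $\Phi$. For $\psi \in C^{\infty}_c(\Rx)$ and $s \in \Gamma^{\infty}(E)$, set
\[
(\Phi_{\psi}^*s)(m) := \int_{\R} \psi(t)\, \Phi_{-t}\, s(\varphi_t(m))\, dt.
\]

\begin{definition}[Definitions 2.17 and 2.23 in \cite{HS25a}]
Let $x \in G$.
\begin{enumerate}
\item[(a)] For $l \in \Rx$, let $\Gamma_l^x(\varphi)$ be the set of flow curves $\gamma\colon \R \to M$ with $\gamma(l) = x\gamma(0)$, modulo time shifts. Let $L_x(\varphi)$ be the set of $l \in \Rx$ for which such curves exist.
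\item[(b)] For $\gamma \in \Gamma_l^x(\varphi)$, let $P_{\gamma}^x$ be the endomorphism of $T_{\gamma(0)}M/\R u(\gamma(0))$ induced by the derivative of $\varphi_l \circ x^{-1}$. The flow is \emph{$x$-nondegenerate} if $1-P^x_{\gamma}$ is invertible for all such $l$ and $\gamma$.
\item[(c)] Let $I_{\gamma}$ be an interval that $\gamma$ maps bijectively onto $\im(\gamma)$, and set $T_{\gamma} := \int_{I_{\gamma}} \chi(\gamma(r))\, dr$.
\end{enumerate}
\end{definition}

Suppose that $\varphi$ is $x$-nondegenerate. We give $\gamma \in \Gamma_l^x(\varphi)$ the weight
\[
w_l^x(\gamma) := \frac{\tr(Ax\Phi_{-l}|_{\gamma})}{|\det(1-P_{\gamma}^x)|},
\]
where the numerator is the trace of $Ax\Phi_{-l}$ on $E_{\gamma(0)}$. Moving the base point from $\gamma(0)$ to $\gamma(r)$ conjugates $Ax\Phi_{-l}$ by $\Phi_r$, and $P^x_{\gamma}$ by the derivative of $\varphi_r$. So neither the numerator nor the denominator depends on the base point. For $F \in C_c(\Rx \times M)$, we write
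\begin{equation}\label{eq def mu}
\langle \mu_x, F\rangle := \sum_{l \in L_x(\varphi)}\ \sum_{\gamma \in \Gamma_l^x(\varphi)} w_l^x(\gamma) \int_{I_{\gamma}} F(l, \gamma(r))\, dr.
\end{equation}

\begin{proposition}\label{prop main}
Let $x \in G$, and suppose that $\varphi$ is $x$-nondegenerate.
\begin{enumerate}
\item[(a)] The integrals in \eqref{eq def mu} converge absolutely, only finitely many of them are nonzero, and $\mu_x$ is a complex Radon measure (a distribution of order zero) on $\Rx \times M$.
\item[(b)] Let $\psi \in C^{\infty}_c(\Rx)$, and let $\kappa$ be the kernel of $x \circ A\Phi_{\psi}^*$. Then $\WF(\kappa) \cap \cN^*(\Delta) = \emptyset$, and for all $f \in C^{\infty}_c(M)$,
\[
\langle \tr(\kappa|_{\Delta}), f\rangle = \langle \mu_x, \psi \otimes f\rangle.
\]
\end{enumerate}
\end{proposition}
We prove this in Subsection \ref{sec flow box}.

\subsection{The trace formula}

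From now on, suppose that $\varphi$ is $g$-nondegenerate. For $h \in G$, the map $\gamma \mapsto h\gamma$ is a bijection from $\Gamma_l^g(\varphi)$ to $\Gamma_l^{hgh^{-1}}(\varphi)$. It conjugates $P_{\gamma}^g$ to $P_{h\gamma}^{hgh^{-1}}$, and $Ag\Phi_{-l}$ to $Ahgh^{-1}\Phi_{-l}$. Hence $\varphi$ is $hgh^{-1}$-nondegenerate, $L_{hgh^{-1}}(\varphi) = L_g(\varphi)$, and
\begin{equation}\label{eq conj}
\langle \mu_{hgh^{-1}}, \psi \otimes f\rangle = \langle \mu_g, \psi \otimes (f \circ h)\rangle.
\end{equation}
(Compare Lemma 3.7 in \cite{HS25b}.)

\begin{theorem}[Equivariant Guillemin trace formula]\label{thm main}
Let $\varphi$ be $g$-nondegenerate.
\begin{enumerate}
\item[(a)] The operators $A\Phi_{\psi}^*$, for $\psi \in C^{\infty}_c(\Rx)$, are all flat $g$-trace class if and only if
\begin{equation}\label{eq conv}
\int_{G/Z} \bigl|\langle \mu_{hgh^{-1}}, \psi \otimes f\rangle\bigr|\, d(hZ) < \infty
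\end{equation}
for all $\psi \in C^{\infty}_c(\Rx)$ and $f \in C^{\infty}_c(M)$.
\item[(b)] In that case, $\psi \mapsto \Tr_g^{\flat}(A\Phi_{\psi}^*)$ is a distribution $\Tr_g^{\flat}(A\Phi^*)$ on $\Rx$, and
\begin{equation}\label{eq formula}
\Tr_g^{\flat}(A\Phi^*) = \int_{G/Z} \sum_{l \in L_g(\varphi)}\ \sum_{\gamma \in \Gamma_l^{hgh^{-1}}(\varphi)} \frac{\tr(Ahgh^{-1}\Phi_{-l}|_{\gamma})}{|\det(1-P_{\gamma}^{hgh^{-1}})|}\, T_{\gamma}\, \delta_l\ d(hZ).
\end{equation}
\item[(c)] Condition \eqref{eq conv} holds if the conjugacy class of $g$ is closed. For arbitrary $g$, it holds if the right hand side of \eqref{eq formula} converges absolutely, in the sense that its value on every $\psi$ is finite when $\psi$, $\chi$ and the weights are replaced by their absolute values.
\end{enumerate}
\end{theorem}
The proof is in Subsection \ref{sec proof thm}.

\begin{remark}
The conjugacy class of $g$ is closed if $g$ is central, or if $G$ is discrete or compact. So no convergence condition is needed for $g=e$, for fundamental groups acting on universal covers, or for compact $M$.
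\end{remark}

The following example satisfies all hypotheses of Theorem 2.28 in \cite{HS25a}, and shows that \eqref{eq conv} cannot be omitted.

\begin{example}\label{ex diverge}
Let $\alpha$ be irrational, and let $G = \Z \times \Z \times \R/\Z$, with the Heisenberg-type product
\[
(j,k,\theta)(j',k',\theta') = (j+j',\ k+k',\ \theta+\theta'+\alpha kj').
\]
The product of the counting measures and Lebesgue measure is left and right invariant, so $G$ is unimodular. It acts properly and cocompactly on $M = \R^2$ by $(j,k,\theta)(r,y) = (r+j,y+k)$. Take $g = (1,0,0)$. If $h = (j,k,\theta)$, then $hgh^{-1} = (1,0,\alpha k)$. So $Z$ is the abelian subgroup where $k=0$, and $G/Z \cong \Z$, with the counting measure.

Let $u = \partial_r + \sin(2\pi y)\partial_y$, let $E$ be the trivial line bundle, with the trivial lifts of the action and the flow, and let $A=1$. Then $\varphi_l(r,y) = g(r,y)$ if and only if $l=1$ and $y \in \frac12 \Z$. The corresponding Poincar\'e maps are multiplication by $e^{\pm 2\pi}$, so $\varphi$ is $g$-nondegenerate. All conjugates of $g$ act in the same way, so $\mu_{hgh^{-1}}$ is a nonzero measure that does not depend on $h$. Hence \eqref{eq conv} fails, and $A\Phi_{\psi}^*$ is not flat $g$-trace class if $\psi(1) \neq 0$. The right hand side of \eqref{eq formula} is a sum of infinitely many copies of
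\[
\bigl(|1-e^{2\pi}|^{-1} + |1-e^{-2\pi}|^{-1}\bigr)\delta_1.
\]
\end{example}

\begin{remark}
Requiring the action to be effective does not help. Let $R_{\theta}$ be rotation of the unit sphere $S^2$ by $2\pi\theta$ about the vertical axis, with generator $\partial_{\theta}$, and let $v$ be the gradient of the height function. The group in Example \ref{ex diverge} acts effectively on $\R^2 \times S^2$ by
\[
(j,k,\theta)(r,y,z) = (r+j,\ y+k,\ R_{\theta+\alpha kr}z),
\]
and preserves the vector field $\partial_r + \sin(2\pi y)\partial_y + \alpha y\partial_{\theta} + v$. For every conjugate of $g$, the curves that contribute are the lines where $y \in \frac12\Z$ and $z$ is a pole, with $l=1$. The eigenvalues of their Poincar\'e maps have absolute values $e^{\pm 2\pi}$ and $e^{\pm 1}$. So the weights have a positive lower bound independent of $h$, and \eqref{eq conv} fails again.
\end{remark}

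\section{Proof of the trace formula}

\subsection{Restricting $\delta$-distributions}

We recall two standard rules for the Dirac distribution $\delta$ on $\R^k$. If $Q\colon X \to \R^k$ is a submersion, then the pullback $\delta(Q)$ is defined, and its wave front set consists of covectors of the form $(T_zQ)^*\eta$ with $\eta \neq 0$; see Theorems 6.1.2 and 8.2.4 in \cite{Hormander1}. Let $Y \subset X$ be a submanifold such that $Q|_Y$ is also a submersion. Then none of these covectors is conormal to $Y$. So for every smooth, matrix-valued function $b$ on $X$,
\begin{equation}\label{eq restrict}
\WF(b\,\delta(Q)) \cap \cN^*(Y) = \emptyset \qquad \text{and} \qquad (b\,\delta(Q))|_Y = b|_Y\, \delta(Q|_Y).
\end{equation}
The second equality is clear with a smooth function in place of $\delta$, and extends to $\delta$ by the continuity of pullbacks in Theorem 8.2.4 in \cite{Hormander1}.

Secondly, if $q$ is a diffeomorphism between neighbourhoods of $0$ in $\R^k$ with $q(0)=0$, then a change of variables gives
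\begin{equation}\label{eq jacobian}
\delta(q) = |\det T_0q|^{-1}\, \delta.
\end{equation}
For $k=0$, both $\delta$ and the determinant are read as $1$.

\subsection{A computation in a flow box}\label{sec flow box}

\begin{proof}[Proof of Proposition \ref{prop main}]
Write $\sigma_t := \varphi_t \circ x^{-1}$ and $a(t,m) := Ax\Phi_{-t}\colon E_{\sigma_t(m)} \to E_m$. Then $\kappa$ is the kernel of the operator $T$ given by
\begin{equation}\label{eq operator}
(Ts)(m) = \int_{\R} \psi(t)\, a(t,m)\, s(\sigma_t(m))\, dt.
\end{equation}
The sets $\{l\} \times \im(\gamma)$ occurring in \eqref{eq def mu} form a partition of
\[
S := \{(t,m) \in \Rx \times M;\ \sigma_t(m) = m\}.
\]

The claims are local on $M$ and additive in $F$ and $\psi$. So it is enough to find, for each $(l,m_0) \in \Rx \times M$, a neighbourhood $J \times U$ such that (a) holds on $J \times U$, and (b) holds on $U \times U$ for all $\psi \in C^{\infty}_c(J)$. (Given $m_0$ and a general $\psi$, split $\psi$ into finitely many terms supported in such sets $J$, and intersect the corresponding sets $U$.)

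If $\sigma_l(m_0) \neq m_0$, choose $J$ and $U$ so that $\sigma_t(U) \cap U = \emptyset$ for all $t \in J$. Then $S$ does not meet $J \times U$, and $\kappa$ vanishes on $U \times U$, so there is nothing to prove.

Now suppose that $\sigma_l(m_0) = m_0$, and let $\gamma(r) := \varphi_r(m_0)$. Near $m_0$, trivialise $E$ and choose coordinates $(r,y) \in \R \times \R^{n-1}$, centred at $m_0$, in which $u = \partial_r$. For small $y$, write $\sigma_l(0,y) = (\tau(y), p(y))$. Then $\tau(0)=0$, $p(0)=0$ and $T_0p = P_{\gamma}^x$. Since $\sigma_t \circ \varphi_r = \varphi_{r+t-l} \circ \sigma_l$, we have
\begin{equation}\label{eq normal form}
\sigma_t(r,y) = \bigl(r+t-l+\tau(y),\ p(y)\bigr)
\end{equation}
for $t \in J := (l-\varepsilon, l+\varepsilon)$ and $(r,y) \in U := (-\varepsilon, \varepsilon) \times B$, where $\varepsilon$ is small and $B$ is a small ball around $0$. By nondegeneracy and the inverse function theorem, we may assume that $q(y) := y-p(y)$ is a diffeomorphism from $B$ onto its image.

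By \eqref{eq normal form}, a point $(t,r,y) \in J \times U$ lies in $S$ if and only if $y=0$ and $t=l$. These points form one arc in $\{l\} \times \im(\gamma)$. So for $F \in C_c(J \times U)$, the sum \eqref{eq def mu} reduces to a single term,
\begin{equation}\label{eq mu local}
\langle \mu_x, F\rangle = w_l^x(\gamma) \int_{-\varepsilon}^{\varepsilon} F(l,r,0)\, dr.
\end{equation}
This proves (a).

For (b), let $\psi \in C^{\infty}_c(J)$, and let $s$ be supported in $U$. Substituting $r' = r+t-l+\tau(y)$ for $t$ in \eqref{eq operator}, we obtain on $U$
\[
(Ts)(r,y) = \int_{\R} b(r,y,r')\, s(r',p(y))\, dr'.
\]
Here $b(r,y,r')$ is the value of $\psi(t)a(t,r,y)$ at $t = l+r'-r-\tau(y)$, taken to be zero if $t \notin J$. This is a smooth, matrix-valued function. So if $dm = \rho\, dr\, dy$, then on $U \times U$,
\[
\kappa(r,y,r',y') = \rho(r',y')^{-1}\, b(r,y,r')\, \delta(y'-p(y)).
\]
The map $y'-p(y)$ is a submersion, and so is its restriction $q(y)$ to the diagonal. Hence \eqref{eq restrict} gives the condition on $\WF(\kappa)$, and together with \eqref{eq jacobian} it gives
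\[
\rho\, \kappa|_{\Delta} = b(r,y,r)\, \delta(q(y)) = \frac{\psi(l)\, a(l,r,0)}{|\det(1-P_{\gamma}^x)|}\, \delta(y).
\]
The matrix $a(l,r,0)$ represents $Ax\Phi_{-l}$ on $E_{\gamma(r)}$. Taking traces, we find that for $f \in C^{\infty}_c(U)$,
\[
\langle \tr(\kappa|_{\Delta}), f\rangle = w_l^x(\gamma)\, \psi(l) \int_{-\varepsilon}^{\varepsilon} f(r,0)\, dr,
\]
which is $\langle \mu_x, \psi \otimes f\rangle$ by \eqref{eq mu local}.
\end{proof}

\subsection{Integration over the conjugacy class}\label{sec proof thm}

\begin{proof}[Proof of Theorem \ref{thm main}]
Apply Proposition \ref{prop main} with $x = hgh^{-1}$. It shows that $A\Phi_{\psi}^*$ satisfies condition (a) in Definition \ref{def trace}, and that the integral \eqref{eq def trace} for this operator is
\begin{equation}\label{eq total}
\int_{G/Z} \langle \mu_{hgh^{-1}}, \psi \otimes f\rangle\, d(hZ).
\end{equation}
So \eqref{eq conv} is necessary. For $f = \chi$, the expression \eqref{eq total} is the right hand side of \eqref{eq formula} evaluated on $\psi$.

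To finish the proof of (a) and (b), we assume \eqref{eq conv} and show that \eqref{eq total} is a distribution in each of $\psi$ and $f$. Since $\mu_g$ is a Radon measure, \eqref{eq conj} shows that the integrand is continuous in $h$. It also shows that the integrand is bounded by a constant times $\|\psi\|_{\infty}\|f\|_{\infty}$, as long as $h$ and the supports of $\psi$ and $f$ stay in fixed compact sets. So its integral over a compact subset of $G/Z$ is a distribution in each variable. As $G/Z$ is $\sigma$-compact, \eqref{eq total} is the limit of a sequence of such integrals. And a pointwise limit of a sequence of distributions is a distribution, by Theorem 2.1.8 in \cite{Hormander1}.

For (c), first suppose that the conjugacy class of $g$ is closed, and hence locally compact. The orbit map of a continuous, transitive action by a $\sigma$-compact, locally compact group on a locally compact Hausdorff space is open; see Section 2.6 in \cite{Folland}. So $hZ \mapsto hgh^{-1}$ is a homeomorphism onto this closed class. If $\langle \mu_x, \psi \otimes f\rangle \neq 0$, then $x\supp(f)$ meets the compact set $\{\varphi_t(m);\ t \in \supp(\psi),\ m \in \supp(f)\}$. By properness, this confines $x$ to a compact subset of $G$. Thus the continuous integrand in \eqref{eq conv} has compact support.

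Finally, suppose that the right hand side of \eqref{eq formula} converges absolutely. This means that
\[
\int_{G/Z} \bigl\langle |\mu_g|, |\psi| \otimes |f \circ h| \bigr\rangle\, d(hZ)
\]
is finite for $f = \chi$, where $|\mu_g|$ is defined by \eqref{eq def mu} with the absolute values of the weights. By invariance of $d(hZ)$, it is then finite for all translates of $\chi$. Every $G$-orbit meets the open set where $\chi \neq 0$, so for any $f \in C^{\infty}_c(M)$, the function $|f|$ is bounded by a finite linear combination of translates of $|\chi|$. Now \eqref{eq conv} follows from \eqref{eq conj}.
\end{proof}

\end{document}
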